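\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\tru}{\mathbf{T}}
\newcommand{\fal}{\mathbf{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zer}{\mathbf{0}}
\newcommand{\qstar}{\mathbf{Q^*}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}

\begin{document}

\title{Making Truth-telling Focal by Symmetrizing the Payments:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Peer prediction makes honest reporting an equilibrium even when reports cannot be checked, but other equilibria may pay more. For binary signals, Kong, Ligett and Schoenebeck found the payments that maximize the lead of truth-telling over all other informative equilibria. They also showed that a fine for unanimity then makes truth-telling the best-paid equilibrium of all. We give a short, self-contained proof of their theorem, including the optimal mechanisms and the unattainable case.

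The proof writes the payment as a constant plus a product of two linear factors. In this form 1) the lead of truth-telling over each of its three serious rivals is given by a one-line formula; 2) these formulas are invariant under transposing the payment matrix; and 3) the optimum is found by moving the matrix toward its transpose.
\end{abstract}

\section{Introduction}

A diner is asked whether she enjoyed her meal, and a crowd worker is asked whether a comment is rude. The platform would like to pay for honest answers, but it has no way to check them. The peer prediction mechanism of Miller, Resnick and Zeckhauser~\cite{MRZ} scores each answer as a forecast of another agent's answer, which makes truth-telling a strict equilibrium. The agents may still prefer a different equilibrium, such as the one in which they all say the same thing.

Kong, Ligett and Schoenebeck~\cite{KLS}, henceforth KLS, resolved this problem for binary signals and a known prior. They determined the largest margin by which truth-telling can beat the other informative equilibria when payments lie in $[0,1]$. They then fined unanimous reports to make truth-telling \emph{focal}, meaning strictly better paid than every other equilibrium.

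\paragraph{Our Results}
We give a simpler proof of the main theorem of KLS (Theorem~\ref{thm:main} below), using none of their lemmas. It replaces the three long parts of their argument.
\begin{enumerate}
\item Asymmetric equilibria are excluded because a $2\times2$ matrix is positive definite. KLS use a case analysis over the quadrants of a best response plot.
\item Equilibrium payoffs are compared by three product formulas. KLS translate the equilibria into one quadrant and study their convex hull.
\item The optimal payments follow from the fact that a product of two numbers with a fixed sum grows as the numbers approach each other. KLS optimize first over a contour slope and then, with calculus, over the break-even point.
\end{enumerate}
The proof also shows that the first of their three regions of priors is described by a single inequality, and it corrects a sign in one printed formula (Appendix~\ref{app}).

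The main tool is a choice of coordinates. The payment for reporting $v$ against a peer who reports $u$ can be written as $\gamma+\lambda(u-c)(v-r)$. Here $c$ is the break-even point of KLS, and $r$ is the break-even point of the transposed matrix. The set of equilibria depends only on $c$. The relevant payoff gaps, however, are symmetric in $c$ and $r$, and they never shrink when $c$ and $r$ move together with their sum fixed. The only obstacle to reaching $c=r$ is that lying may become an equilibrium on the way. This is why the optimum is either a diagonal matrix or a limit that is not attained.

\subsection{Related Work}

The closest work is~\cite{KLS}, which contains the only earlier proof we know. The theorem, the mechanisms and the list of equilibria are theirs. So are the ideas of splitting according to whether lying is an equilibrium and of equalizing the two runners-up. Section~\ref{sec:punish} is their argument, included for completeness. Before them, Jurca and Faltings~\cite{JF} designed payments against unwanted pure equilibria, leaving mixed equilibria open.

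Frongillo and Witkowski~\cite{FW} showed that every truthful minimal mechanism is peer prediction for some scoring rule. We need the binary case, which is also in~\cite{KLS}, and prove it with a scoring rule in the integral form of Schervish~\cite{Sch}. Our argument against asymmetric equilibria adapts the monotonicity argument familiar from Rosen's uniqueness theorem~\cite{Ros}. Moving two numbers together is the standard transfer step in the theory of majorization~\cite{HLP}.

Other work makes truth-telling well paid without knowledge of the prior, either by also asking for predictions~\cite{KS,SY} or by using many similar tasks~\cite{Kam}. In the present setting each agent reports one bit on one task, and the question is the exact optimal gap.

\section{Preliminaries and Notation}

\subsection{Game Setting}

There are $n\ge2$ agents, each with a private signal in $\{0,1\}$. The prior $Q$ is \emph{symmetric}: the probability $\pi_\sigma$ of signal $\sigma$, and the probability $q(\sigma'|\sigma)$ that another agent has $\sigma'$ given that one has $\sigma$, do not depend on the agents involved. Throughout, $\bar x$ means $1-x$, and
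\[
a=q(1|0),\qquad b=q(1|1),\qquad d=b-a .
\]
The prior is \emph{positively correlated}, so $\pi_0,\pi_1>0$ and $d>0$. It is also \emph{signal asymmetric}, and as in KLS we name the signals so that $q(1|1)>q(0|0)$.\footnote{Signal asymmetry means $\pi_0\ne\pi_1$. This is equivalent to $q(1|1)\ne q(0|0)$ unless all signals agree with probability one. For that degenerate prior the mechanism of KLS is not defined.} Computing the probability of the signal pair $(0,1)$ in two ways gives $\pi_0a=\pi_1\bar b$. Hence
\begin{equation}\label{eq:prior}
0<\bar b<a<b<1,\qquad \bar a<b,\qquad \pi_0/\pi_1=\bar b/a<1 .
\end{equation}

A strategy is a pair $\theta=(\theta_0,\theta_1)$, where $\theta_\sigma$ is the probability of reporting $1$ on signal $\sigma$. The pure strategies are truth-telling $\tru=(0,1)$, lying $\fal=(1,0)$, and the constants $\zer=(0,0)$ and $\one=(1,1)$. Equilibrium means Bayesian Nash equilibrium, possibly mixed or asymmetric. Every equilibrium other than all-$\zer$ and all-$\one$ is called \emph{informative}. An equilibrium is \emph{focal} if each agent's expected payment is strictly higher there than in any other equilibrium.

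\subsection{Peer Prediction}

A scoring rule $PS(u,q)$ pays for the forecast $q\in[0,1]$ when the outcome is $u\in\{0,1\}$. We extend it affinely to $u\in[0,1]$. It is \emph{strictly proper} if $PS(x,x)>PS(x,q)$ whenever $q\neq x$. In peer prediction each agent is matched with a uniformly random other agent. If she reports $v$ and this peer reports $u$, she is paid $h_{u,v}=PS(u,q(1|v))$. We identify the mechanism with its matrix
\[
h=\begin{pmatrix}h_{1,1}&h_{1,0}\\ h_{0,1}&h_{0,0}\end{pmatrix}.
\]
Let $\U$ be the set of such matrices that come from a strictly proper rule and have entries in $[0,1]$.

\begin{lemma}[Product form]\label{lem:form}
A matrix $h$ comes from a strictly proper scoring rule if and only if
\begin{equation}\label{eq:form}
h_{u,v}=\gamma+\lambda(u-c)(v-r)\qquad\text{with }\lambda>0,\quad a<c<b,\quad \gamma,r\in\mathbb R .
\end{equation}
If $h\in\U$, then each of $\lambda c,\ \lambda r,\ \lambda\bar c,\ \lambda\bar r$ is at most $1$.
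\end{lemma}

\begin{proof}
Any $h$ is a linear combination of $1,u,v,uv$. Let $\lambda$ be the coefficient of $uv$. If the peer reports $1$ with probability $x$, the gain from reporting $1$ instead of $0$ is affine in $x$ with slope $\lambda$. Strict properness makes this gain negative at $a$ and positive at $b$. So $\lambda>0$, the matrix factors as in \eqref{eq:form}, and the gain is $\lambda(x-c)$ with $a<c<b$.

Conversely, given \eqref{eq:form}, let $\omega(z)$ be $\frac{b-c}{d(c-a)}$ for $z<c$ and $\frac{c-a}{d(b-c)}$ for $z\ge c$. On $[a,b]$ this positive weight has mass $1$ and mean $c$. Therefore
\[
PS(u,q)=h_{u,0}+\lambda\int_a^q(u-z)\,\omega(z)\,dz
\]
equals $h_{u,0}$ at $q=a$ and $h_{u,1}$ at $q=b$. It is strictly proper because $\int_q^x(x-z)\omega(z)\,dz>0$ for $q\ne x$.

Finally, each of the four quantities is a difference of two entries:
\[
\lambda c=h_{0,0}-h_{0,1},\quad \lambda r=h_{0,0}-h_{1,0},\quad
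\lambda\bar c=h_{1,1}-h_{1,0},\quad \lambda\bar r=h_{1,1}-h_{0,1}.\qedhere
\]
\end{proof}

\section{Summary of the Main Theorem and Its Proof}\label{sec:main}

The \emph{gap} $\Delta(h)$ is the payoff of truth-telling minus the largest payoff in any other informative equilibrium. The optimal gap is $\Delta^*(Q)=\sup_{h\in\U}\Delta(h)$.

\subsection{The Mechanisms}

Put
\[
\zeta=\sqrt{\frac{\bar a\bar b}{ab}},\qquad z_1=\frac1{1+\zeta},\qquad
\eta=\frac1b\left(\sqrt{\frac{(b-a)(b-\bar a)}{a\bar a}}+\bar b\right),\qquad
\rho(c)=\frac{ab\,\bar c}{ab\,\bar c+\bar a\bar b\,c}.
\]
The function $\rho$ is strictly decreasing, exchanges $a$ and $b$, and fixes $z_1$. So $a<z_1<b$. Since $\bar a\bar b<ab$, we also have $z_1>\frac12$ and $\rho(c)>\bar c$ on $(a,b)$. The matrix
\[
H(c,r)=\begin{pmatrix}\bar r/c&(c-r)/c\\0&1\end{pmatrix}
\]
has the form \eqref{eq:form} with parameters $c$, $r$ and $\lambda=1/c$. The three mechanisms of KLS are
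\[
\M_1=\begin{pmatrix}\zeta&0\\0&1\end{pmatrix}=H(z_1,z_1),\qquad
\M_2=\begin{pmatrix}1&0\\0&\eta\end{pmatrix},\qquad
\M_3(\epsilon)=H\bigl(\bar a+\epsilon,\ \rho(\bar a+\epsilon)\bigr),
\]
where $0<\epsilon<b-\bar a$. With $c_0=\max\{\bar a,z_1\}$ and $r_0=\rho(c_0)$, define
\[
D_+=\frac{\pi_0}{\bar a}\Bigl(1-\frac a{c_0}\Bigr)(r_0-a),\qquad D_-=(\pi_1-\pi_0)(1-\eta).
\]
These will be the best gaps for $c>\bar a$ and for $c\le\bar a$, respectively.

\begin{definition}\label{def:ppm}
The mechanism $PPM(Q)$ is
\[
\begin{array}{lll}
\M_1&\text{in region }R_1:& z_1>\bar a\quad(\text{equivalently, } a^3b>\bar a^3\bar b),\\
\M_2&\text{in region }R_2:& z_1\le\bar a\text{ and }D_+\le D_-,\\
\M_3(\epsilon)&\text{in region }R_3:& z_1\le\bar a\text{ and }D_+>D_-.
\end{array}
\]
\end{definition}

Appendix~\ref{app} matches these definitions with those of KLS.

\paragraph{Adding the punishment}
Let $t$ be the payoff of truth-telling in $PPM(Q)$; in $R_3$ take its limit as $\epsilon\to0$. Let $\epsilon_Q$ be the maximum, over sets of $n-1$ agents, of the probability that their signals are all equal. The mechanism $MPPM(Q)$ pays as $PPM(Q)$ does, but fines an agent
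\[
p=\frac{1-t}{2(1-\epsilon_Q)}+\frac{\Delta^*(Q)}{2\epsilon_Q}
\]
whenever all the \emph{other} agents give the same report. If $\epsilon_Q=0$ we take $p=2$.

\begin{theorem}[Main Theorem; Kong, Ligett and Schoenebeck]\label{thm:main}
Let $Q$ be a binary, symmetric, positively correlated and signal asymmetric prior.
\begin{enumerate}
\item $PPM(Q)$ lies in $\U$ and has a positive gap. In $R_1$ we have $\Delta(\M_1)=\Delta^*(Q)=D_+$. In $R_2$ we have $\Delta(\M_2)=\Delta^*(Q)=D_-$. In $R_3$ we have $\lim_{\epsilon\to0^+}\Delta(\M_3(\epsilon))=\Delta^*(Q)=D_+$, and no matrix in $\U$ attains this value.
\item The number $\xi=\Delta^*(Q)/(1-t+\Delta^*(Q))$ is positive and depends only on $q(1|0)$ and $q(1|1)$. If $\epsilon_Q<\xi$, then truth-telling is focal in $MPPM(Q)$ (in $R_3$, for all sufficiently small $\epsilon$).
\end{enumerate}
\end{theorem}

The proof has four steps. We list the equilibria (Section~\ref{sec:eq}), compute the gap (Section~\ref{sec:gap}), maximize it (Section~\ref{sec:opt}), and add the fine (Section~\ref{sec:punish}).

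\section{Characterizing the Equilibria}\label{sec:eq}

Fix $h$ as in \eqref{eq:form}. For a given agent with strategy $\theta$, let $x_\sigma$ be the probability that her peer reports $1$ when her own signal is $\sigma$. Given her signal, the two reports are independent. So her expected payment is $\gamma+\lambda w$, where
\begin{equation}\label{eq:w}
w=\pi_0(x_0-c)(\theta_0-r)+\pi_1(x_1-c)(\theta_1-r).
\end{equation}
Thus $\theta$ is a best response exactly when, for both signals $\sigma$,
\begin{equation}\label{eq:br}
\theta_\sigma>0\ \Rightarrow\ x_\sigma\ge c\qquad\text{and}\qquad \theta_\sigma<1\ \Rightarrow\ x_\sigma\le c .
\end{equation}

\begin{lemma}\label{lem:eq}
Every equilibrium is symmetric. The informative equilibria are the first five rows below, together with the last two rows if $c\le\bar a$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c}
&(\theta_0,\theta_1)&(x_0-c,\ x_1-c)&w\\ \hline
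\tru&(0,\ 1)&(a-c,\ b-c)&\pi_0r(c-a)+\pi_1\bar r(b-c)\\
\tru\zer&(0,\ c/b)&(-dc/b,\ 0)&(\pi_0/b)\,d\,cr\\
\tru\one&((c-a)/\bar a,\ 1)&(0,\ d\bar c/\bar a)&(\pi_1/\bar a)\,d\,\bar c\bar r\\
\qstar&(c,\ c)&(0,\ 0)&0\\
\fal\one&(1,\ (c-\bar b)/b)&(d\bar c/b,\ 0)&(\pi_0/b)\,d\,\bar c\bar r\\ \hline
\fal\zer&(c/\bar a,\ 0)&(0,\ -dc/\bar a)&(\pi_1/\bar a)\,d\,cr\\
\fal&(1,\ 0)&(\bar a-c,\ \bar b-c)&\pi_0\bar r(\bar a-c)+\pi_1r(c-\bar b)
\end{array}
\]
\end{lemma}

\begin{proof}
Take two agents $i,j$ in an equilibrium, marked by superscripts, and let $\delta=\theta^i-\theta^j$. If $\delta_\sigma>0$, then \eqref{eq:br} gives $x^i_\sigma\ge c\ge x^j_\sigma$, and likewise with $i$ and $j$ exchanged. So $\delta_\sigma(x^i_\sigma-x^j_\sigma)\ge0$ in all cases. The two agents have the same possible peers apart from each other, so
\[
x^i_\sigma-x^j_\sigma=-\frac{q(0|\sigma)\delta_0+q(1|\sigma)\delta_1}{n-1}.
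\]
Multiplying by $\pi_\sigma\delta_\sigma$ and summing over $\sigma$ gives
\[
\delta^{\top}\begin{pmatrix}\pi_0\bar a&\pi_0a\\ \pi_1\bar b&\pi_1b\end{pmatrix}\delta\le0 .
\]
This matrix is symmetric, with positive diagonal and determinant $\pi_0\pi_1d>0$. Hence $\delta=0$.

In a symmetric profile, $x_0=\bar a\theta_0+a\theta_1$ and $x_1=\bar b\theta_0+b\theta_1$, so $x_1-x_0=d(\theta_1-\theta_0)$. We apply \eqref{eq:br} in three cases.
\begin{itemize}
\item If $\theta_0=\theta_1$, then $x_0$ and $x_1$ equal this common value, which must be $0$, $1$ or $c$.
\item If $\theta_0<\theta_1$, then $x_0\le c\le x_1$, and at most one of these is an equality. A strict inequality makes the corresponding report pure, and an equality determines the remaining coordinate. This gives $\tru$, $\tru\zer$ and $\tru\one$.
\item If $\theta_0>\theta_1$, then $x_1\le c\le x_0$, and in the same way we get $\fal$, $\fal\zer$ and $\fal\one$. The first two have $\theta_1=0$, so they require $c\le x_0\le\bar a$.
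\end{itemize}
Conversely, since $\bar b<a<c<b$, each listed row is a valid strategy and satisfies \eqref{eq:br}. The last column is \eqref{eq:w}.
\end{proof}

\section{Comparing Truth-telling with the Informative Equilibria}\label{sec:gap}

\begin{lemma}\label{lem:gap}
The payoff of $\tru$ exceeds those of $\tru\zer$, $\tru\one$ and $\fal$ by, respectively,
\[
G_0=\lambda\frac{\pi_1}{b}(b-c)(b-r),\qquad
G_1=\lambda\frac{\pi_0}{\bar a}(c-a)(r-a),\qquad
G_F=\lambda(\pi_1-\pi_0)(1-c-r).
\]
Moreover $G_0=G_1$ if and only if $r=\rho(c)$. Let
\[
G(h)=\begin{cases}\min\{G_0,G_1\}&\text{if }c>\bar a,\\ \min\{G_1,G_F\}&\text{if }c\le\bar a.\end{cases}
\]
Then $\Delta(h)\le G(h)$, with equality whenever $G(h)>0$.
\end{lemma}

\begin{proof}
Subtracting rows of the table and using $\pi_0a=\pi_1\bar b$,
\begin{align*}
w(\tru)-w(\tru\zer)&=\pi_1\bar r(b-c)-\pi_0r\,\frac{a(b-c)}{b}=\frac{\pi_1}{b}(b-c)(b\bar r-\bar br),\\
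w(\tru)-w(\tru\one)&=\pi_0r(c-a)-\pi_1\bar r\,\frac{\bar b(c-a)}{\bar a}=\frac{\pi_0}{\bar a}(c-a)(\bar ar-a\bar r).
\end{align*}
The last factors are $b-r$ and $r-a$. Passing from $\tru$ to $\fal$ exchanges the probabilities of the report pairs $(1,1)$ and $(0,0)$, which differ by $\pi_1-\pi_0$, and leaves the other two unchanged. Since $h_{1,1}-h_{0,0}=\lambda(1-c-r)$, this gives $G_F$. By the table, $G_0=G_1$ means $\bar a\bar b\,cr=ab\,\bar c\bar r$, that is, $r=\rho(c)$.

The rivals appearing in $G(h)$ are equilibria, so $\Delta(h)\le G(h)$. Suppose $G(h)>0$. Then $r>a$, and either $r<b$ or $r<\bar c$, so $0<r<1$. Since $\pi_0/b<\pi_1/\bar a$ by \eqref{eq:prior}, the table shows that $\tru\one$ pays more than $\qstar$ and $\fal\one$. This settles the case $c>\bar a$. If $c\le\bar a$, then $G_F>0$ gives $cr<\bar c\bar r$, so $\tru\one$ also pays more than $\tru\zer$ and $\fal\zer$.
\end{proof}

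\section{Maximizing the Gap}\label{sec:opt}

We treat the two cases of $G(h)$ in two lemmas, and derive part 1 of the theorem before proving them.

\begin{lemma}[Lying is not an equilibrium]\label{lem:plus}
Every $h\in\U$ with $c>\bar a$ has $\Delta(h)\le D_+$. If $z_1>\bar a$, then $\M_1\in\U$ and $\Delta(\M_1)=D_+>0$. If $z_1\le\bar a$, then the bound is strict, and $\M_3(\epsilon)\in\U$ has a positive gap that tends to $D_+$ as $\epsilon\to0$.
\end{lemma}

\begin{lemma}[Lying is an equilibrium]\label{lem:minus}
Let $a<\frac12$. Every $h\in\U$ with $c\le\bar a$ has $\Delta(h)\le D_-$. Also $\M_2\in\U$ and $\Delta(\M_2)=D_->0$. If $z_1>\bar a$, then $D_-<D_+$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 1]
If $a\ge\frac12$, then $\bar a\le a$. So $Q\in R_1$, every $h\in\U$ has $c>\bar a$, and Lemma~\ref{lem:plus} applies. If $a<\frac12$, the two lemmas give $\Delta^*(Q)=\max\{D_+,D_-\}$. In $R_1$ the maximum is $D_+$, attained by $\M_1$. In $R_2$ it is $D_-$, attained by $\M_2$. In $R_3$ it is $D_+>D_-$, which $\M_3(\epsilon)$ approaches and no matrix attains.
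\end{proof}

Both lemmas rest on one observation. If $c'$ and $r'$ lie between $c$ and $r$ and $c'+r'=c+r$, then $cr\le c'r'$. Hence
\begin{equation}\label{eq:transfer}
(b-c)(b-r)\le(b-c')(b-r')\qquad\text{and}\qquad(c-a)(r-a)\le(c'-a)(r'-a).
\end{equation}

\subsection{Proof of Lemma~\ref{lem:plus}}

For $c,r\in(a,b)$, the values of $G_0$ and $G_1$ at $\lambda=1/c$ are
\[
g_0(c,r)=\frac{\pi_1}{b}\Bigl(\frac bc-1\Bigr)(b-r),\qquad
g_1(c,r)=\frac{\pi_0}{\bar a}\Bigl(1-\frac ac\Bigr)(r-a).
\]
Both are positive. In each argument, $g_0$ is strictly decreasing and $g_1$ is strictly increasing. They agree when $r=\rho(c)$, so $g_0(c_0,r_0)=g_1(c_0,r_0)=D_+$. Note that $c_0=\max\{\bar a,r_0\}$: if $z_1\ge\bar a$ then $r_0=c_0=z_1$, and otherwise $r_0<z_1<\bar a=c_0$.

\paragraph{Upper bound.}
Let $h\in\U$ have $c>\bar a$. We may assume $G(h)>0$, so that $a<r<b$. Move $c$ and $r$ toward each other until they meet or $c$ reaches $\bar a$. That is, put
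\[
c'=\max\Bigl\{\bar a,\frac{c+r}2\Bigr\},\qquad r'=c+r-c' .
\]
Both numbers lie between $c$ and $r$, and $c'=\max\{\bar a,r'\}$. Lemma~\ref{lem:form} gives $\lambda c'\le1$, and \eqref{eq:transfer} gives
\[
G_0\le\lambda c'\,g_0(c',r'),\qquad G_1\le\lambda c'\,g_1(c',r').
\]
If $r'>r_0$, then $c'\ge c_0$, so $G_0<D_+$. If $r'<r_0$, then $c'\le c_0$, so $G_1<D_+$. If $r'=r_0$, then $c'=c_0$ and $G_1\le\lambda c_0D_+\le D_+$. When $z_1\le\bar a$ this last inequality is strict as well, because $\lambda c_0=\lambda\bar a<\lambda c\le1$.

\paragraph{Attaining the bound.}
Let $\bar a<c<b$ and $c\ge z_1$, and put $r=\rho(c)$. Then $a<r\le c$ and $\bar r<c$, so $H(c,r)\in\U$ by Lemma~\ref{lem:form}. By Lemma~\ref{lem:gap} its gap is $g_1(c,\rho(c))>0$. If $z_1>\bar a$, take $c=z_1$. Otherwise take $c=\bar a+\epsilon$ and let $\epsilon\to0$. \qed

\subsection{Proof of Lemma~\ref{lem:minus}}

For $z\in[a,\frac12]$, the values of $G_1$ and $G_F$ at $c=r=z$ and $\lambda=1/\bar z$ are
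\[
f_1(z)=\frac{\pi_0}{\bar a}\cdot\frac{(z-a)^2}{1-z},\qquad
f_F(z)=(\pi_1-\pi_0)\,\frac{1-2z}{1-z}.
\]
The first strictly increases from $0$ and the second strictly decreases to $0$. So they cross at a unique point $z_2\in(a,\frac12)$, which maximizes $\min\{f_1,f_F\}$.

To locate it, put $y=z_2/\bar z_2\in(a/\bar a,1)$. As $\pi_0/\pi_1=\bar b/a$, the crossing condition reads $\bar b(\bar ay-a)^2=\bar a(a-\bar b)(1-y^2)$. Multiplying by $b$ and completing the square turns this into
\[
a\bar a\,(by-\bar b)^2=(b-a)(b-\bar a).
\]
Since $by>ba/\bar a>a>\bar b$, we get $y=\eta$. Thus $f_1(z_2)=f_F(z_2)=(\pi_1-\pi_0)(1-\eta)=D_->0$.

\paragraph{Upper bound.}
Let $h\in\U$ have $c\le\bar a$, and again assume $G(h)>0$. Then $r>a$ and $c+r<1$, so $z=(c+r)/2$ lies in $(a,\frac12)$. Lemma~\ref{lem:form} gives $\lambda\bar z\le1$. Hence $G_F\le f_F(z)$, and $G_1\le f_1(z)$ by \eqref{eq:transfer} with $c'=r'=z$. So $\Delta(h)\le D_-$.

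\paragraph{Attaining the bound.}
The matrix $\M_2$ has entries in $[0,1]$ and parameters $\lambda=1/\bar z_2$ and $c=r=z_2\in(a,\bar a)$. So it lies in $\U$, and its gap is $D_-$ by Lemma~\ref{lem:gap}. Finally, if $z_1>\bar a$, then $z_2<\frac12<z_1$ gives
\[
D_-=f_1(z_2)<g_1(z_2,z_2)<g_1(z_1,z_1)=D_+ . \tag*{\qed}
\]

\section{Punishing the Uninformative Equilibria}\label{sec:punish}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 2]
The numbers $\Delta^*=\Delta^*(Q)>0$ and $t\le1$ are functions of $a$ and $b$, so $\xi$ is too, and $0<\xi\le1$. The hypothesis $\epsilon_Q<\xi$ says that $\epsilon_Q(1-t)<(1-\epsilon_Q)\Delta^*$. For $\epsilon_Q>0$, the fine $p$ is therefore the midpoint of a nonempty interval from $(1-t)/(1-\epsilon_Q)$ to $\Delta^*/\epsilon_Q$. So $p>0$ and
\[
\epsilon_Qp<\Delta^*,\qquad 1-p<t-\epsilon_Qp .
\]
These also hold for $\epsilon_Q=0$ and $p=2$. Let $\Delta'$ and $t'$ be the gap and the truthful payoff of the matrix actually used. They equal $\Delta^*$ and $t$ in $R_1$ and $R_2$, and converge to them in $R_3$. Hence both inequalities hold for $\Delta'$ and $t'$, provided in $R_3$ that $\epsilon$ is small.

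An agent's own report has no effect on her fine, so the equilibria are unchanged. Each agent receives at least $t'-\epsilon_Qp$ under truth-telling. She receives at most $t'-\Delta'$ in any other informative equilibrium, and at most $1-p$ in $\zer$ or $\one$. By the two inequalities, truth-telling pays strictly the most.
\end{proof}

\section{Future Directions}

With more than two signals the payment matrix is in general no longer a constant plus one product. Averaging it with its transpose still preserves the range of payments and the payoff of every symmetric strategy profile, but it changes which profiles are equilibria. It would be interesting to know when the optimal gap is still attained by a symmetric matrix.

\appendix

\section{Correspondence with the Original Formulas}\label{app}

This appendix is not used in the proof. It refers to the arXiv version of~\cite{KLS}.

\paragraph{Parameters and regions.}
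The break-even point $q^*$ of KLS is our $c$, and their contour slope is $k=\bar br/(a\bar r)$. Their slope $k_a^{sup}$ corresponds to $r=\rho(c)$, and their $q^*_{a,o}$ and $q^*_{b,o}$ are $z_1$ and $z_2$. Their $\Delta_b^*$ is $D_-$. Our $D_+$ is their $\Delta_a^*$ when $z_1>\bar a$, and their boundary value $\xi(k_a^{sup}(\bar a),\bar a)$ when $z_1\le\bar a$.

For $z_1\le\bar a$, their division into $R_2$ and $R_3$ is therefore that of Definition~\ref{def:ppm}. For $z_1>\bar a$, they assign a prior to $R_1$ unless $a<\frac12$ and $\Delta_a^*<\Delta_b^*$. Lemma~\ref{lem:minus} shows that this exception never occurs, so the regions agree.

\paragraph{Misprints.}
KLS print $\eta$ with $-\bar b$ in place of $+\bar b$. The plus sign is the one consistent with their own value of $q^*_{b,o}=\eta/(1+\eta)$. For example, the prior $a=0.2$, $b=0.82$ lies in $R_2$ and has $\eta\approx0.559$. The printed formula gives $\eta\approx0.120$, for which $c\approx0.107<a$ and truth-telling is not an equilibrium.

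Their entries of $\M_3$ agree with ours once the missing parentheses around $q(0|0)+\epsilon$ are restored. Their closed form for $\Delta_a^*$ has unbalanced parentheses, and their $\iota_a$, which enters the boundary value, has its sign reversed. For these two we have used the payoff gaps that the formulas are defined to represent.

\end{document}
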